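\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\Proof}{\noindent{\it Proof.} }

\begin{document}
\title{Braid monodromy of Hurwitz spaces:\\ when homotopic branched coverings are isotopic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We determine the monodromy group of a Hurwitz space as a subgroup of the mapping class group of the covering surface. The target may have any genus, and the covering may have any positive number of marked fibres with arbitrary ramification. If the covering is primitive, has degree $d\ge3$ and has at least $5d$ simple branch points, then a mapping class is the lift of a braid exactly when it preserves the homotopy class of the covering. More strongly, homotopic coverings are isotopic. We prove the same for closed targets without marked fibres, provided the number of branch points avoids one residue class when the target is hyperbolic.

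\tableofcontents

\section{Introduction}

A branched covering of surfaces can be deformed by moving its branch values. If they describe a braid after which the covering returns to itself, the covering surface undergoes a homeomorphism. The mapping classes obtained in this way form the {\it braid monodromy group} of the covering. This is the monodromy group of the family of curves over the Hurwitz space, and it governs the analytic continuation of all periods on that space. Korotkin and Shramchenko \cite{KS} met its action on homology when solving the Fuchsian Riemann--Hilbert problem of Hurwitz Frobenius manifolds. They treated two-sheeted coverings of genus one and asked for a description in general.

The action on homology has been studied for hyperelliptic coverings \cite{Arnold,ACampo}, for cyclic coverings \cite{Venk}, and for Galois coverings of surfaces of higher genus \cite{Looijenga,LLS}. At the level of mapping classes, Hilden \cite{Hilden} and Berstein and Edmonds \cite{BE1} showed that for a simple covering of the sphere of degree at least three every mapping class is a lift. Montesinos and Morton \cite{MM} treated surfaces with one boundary component covering a disc.

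For other targets, or in the presence of several marked fibres, there is an evident constraint: a lift preserves the homotopy class of the covering map. The classical theory does not say whether this is the only constraint. Edmonds \cite{Edmonds} determined which maps of surfaces are homotopic to branched coverings. Berstein and Edmonds \cite{BE2} in a stable range, and Gabai and Kazez \cite{GK} in general, classified simple coverings of closed surfaces up to homeomorphism, but without control of the isotopy class of the homeomorphism. When the target is a torus, its action on homology is controlled by a theorem of Calsamiglia, Deroin and Francaviglia \cite{CDF}.

Our aim is to show that the homotopy class is the only constraint when there are enough simple branch points.

Let $X$ and $Y$ be compact connected oriented surfaces. If $\p Y\neq\emptyset$, we fix an orientation-preserving covering $\p X\to\p Y$ of degree $d$. All maps $X\to Y$ extend it, and all homotopies and isotopies are constant on the boundary. A covering of closed surfaces with marked fibres is brought to this form by removing a disc around each marked value. A map is {\it primitive} if it is surjective on fundamental groups. A {\it simple covering} is an orientation-preserving branched covering in which each branch value is interior and has $d-1$ preimages. The number of its branch values is
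\[
b=d\,\chi(Y)-\chi(X).
\]
Simple coverings $f,f'$ are {\it isotopic} if $f'=\eta\circ f\circ\psi^{-1}$ for homeomorphisms $\eta,\psi$ isotopic to the identity. Thus $f'$ is obtained from $f$ by moving the branch values. In the mapping class group $\Mod(X)$ we have the subgroups
\[
\Gamma(f)=\{\psi:\ f\psi^{-1}\text{ is isotopic to }f\}\ \subset\
S(f)=\{\psi:\ f\psi^{-1}\text{ is homotopic to }f\}.
\]
The first is the braid monodromy group. We put $\ell=\lfloor\log_2d\rfloor$ and consider the condition
\begin{equation}\label{range}
d\ge3,\qquad b\ge 2d+4\ell+4 .
\end{equation}
The second inequality holds whenever $b\ge5d$. Our first main result is the following.

\begin{theorem}\label{bordered}
Let $\p Y\ne\emptyset$ and assume \eqref{range}. Every primitive homotopy class of maps $X\to Y$ contains exactly one isotopy class of simple coverings. In particular, $\Gamma(f)=S(f)$ for every primitive simple covering $f$.
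\end{theorem}

Our second main result concerns closed surfaces.

\begin{theorem}\label{closed}
Let $Y$ be closed of genus $h\ge1$ and assume \eqref{range}. If $h\ge2$, assume also that $b\not\equiv2\pmod{4h-4}$. Every primitive homotopy class of maps $X\to Y$ of degree $d$ contains exactly one isotopy class of simple coverings. In particular, $\Gamma(f)=S(f)$ for every primitive simple covering $f$.
\end{theorem}

The new assertion in both theorems is uniqueness. It says that the Hurwitz space of coverings marked by a homeomorphism with $X$ has exactly one component in each primitive homotopy class. It fails for $d=2$, where all lifts commute with the deck involution.

One consequence concerns coverings of the sphere with arbitrary ramification. Define the {\it multiplicity} of a fibre as the greatest common divisor of its ramification indices.

\begin{corollary}\label{sphere}
Let $\LL\to\mathbb{CP}^1$ be a covering of degree $d\ge3$ with monodromy group $S_d$, having at least $2d+4\ell+4$ simple branch values and any other ramification. Every mapping class of the closed surface $\LL$ is the lift of a braid if and only if either at most one fibre has multiplicity greater than one, or there are exactly two such fibres and their multiplicities are coprime.
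\end{corollary}

The proofs are topological. We encode maps by the preimages of a system of arcs in $Y$, as in the work of Magee and Puder \cite{MP} on the groups $S(f)$. We also move pairs of equal branch points around $Y$, as in \cite{GHS,Kanev}. The main new step is to determine all the mapping classes produced by moving one such pair.

Section \ref{prelim} sets up these tools, and Section \ref{slides} carries out the main step. In Section \ref{vanishing} we show that the Dehn twist about any curve with null-homotopic image is the lift of a braid. Theorems \ref{bordered} and \ref{closed} are proved in Sections \ref{proof1} and \ref{proof2}. Section \ref{applications} contains applications, among them the Hurwitz spaces of \cite{KS}.

\section{Preliminaries}\label{prelim}

Until Section \ref{proof2} we assume $\p Y\neq\emptyset$ and $d\ge3$. We fix a primitive homotopy class $[f]$ and write $S=S(f)$. Since $Y$ is aspherical, $[f]$ is determined by the homotopy classes of the images of paths with ends on $\p X$. We denote by $\CC$ the set of isotopy classes of simple coverings in $[f]$, on which $S$ acts. The Dehn twist about a curve $\gamma$ is denoted by $T_\gamma$. Standard facts on twists and point pushing can be found in \cite{FM}.

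\subsection{Tubes}

Let $g:X'\to Y$ be a simple covering, and let $D\subset Y$ be a disc without branch values. Slit two sheets over $D$ along the same arc and reglue them crosswise. The two sheets are replaced by an annulus, and we get a simple covering with two more branch values. We call this {\it attaching a tube}. The centres $p_1,p_2\in X'$ of the two sheets are the {\it feet} of the tube. The half twist exchanging the new branch values lifts to the Dehn twist about the core of the annulus.

Moving $D$ along a path which avoids the branch values of $g$ is an isotopy of the new covering. The feet then follow two lifts of the path.

If $g$ is primitive, its monodromy group is $S_d$. Indeed, the orbits of the normal subgroup generated by the local monodromies define an intermediate unbranched covering, which must be trivial, and a transitive group generated by transpositions is $S_d$. Hence a tube can be moved to any ordered pair of distinct sheets.

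The braid group acts transitively on the factorizations of a given permutation into a given number of transpositions generating $S_d$ \cite{Clebsch,Kluitmann}. A {\it cut system} on a connected surface of genus $k$ is a set of $k$ disjoint simple closed curves with connected complement. We use the transitivity in the following form.

\begin{lemma}\label{clebsch}
Let $R$ be a connected surface, $P$ a disc, and $\p R\to\p P$ an orientation-preserving covering. Any two simple coverings $R\to P$ extending it become isotopic after one is composed with a homeomorphism of $R$ fixed on $\p R$. If $R$ is planar, such coverings exist. In general, each of them is isotopic to a covering obtained from a covering of a planar surface by attaching tubes whose cores form a cut system of $R$.
\end{lemma}

For existence, note that a permutation of $k$ letters with $t$ cycles has a transitive factorization into $k+t-2$ transpositions. The last assertion follows from the first two.

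\subsection{Kernel curves and slides}

A {\it kernel curve} is a simple closed curve in $X$ whose image in $Y$ is null-homotopic. Its Dehn twist lies in $S$. For a set $C$ of disjoint kernel curves, let $X_C$ be the surface obtained by cutting along $C$ and capping with discs, whose centres we again call feet. The class $[f]$ induces a class of maps $X_C\to Y$. We say that $C$ is {\it good} if $X_C$ is connected and this class is primitive.

If $X_C$ is connected, the image of $\pi_1X_C$ in $\pi_1Y$ has index at most $d$, because the map has degree $d$ and factors through the corresponding covering of $Y$. Restoring the tube of one curve of $C$ adds one generator to this image. A strictly increasing chain of subgroups starting at index at most $d$ has at most $\ell$ steps. Therefore
\begin{equation}\label{chain}
\begin{minipage}{0.85\textwidth}
if $X_C$ is connected and restoring all the tubes of a subset $C'\subset C$ makes the map primitive, then restoring at most $\ell$ of them already does so.
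\end{minipage}
\end{equation}

Let $a$ be a good curve with feet $p_1,p_2$. A {\it slide} of $a$ is a mapping class of $X$ which preserves $a$ and its two sides and becomes trivial on $X_a$. Up to a power of $T_a$, it is given by a pure braid of $p_1,p_2$ in $X_a$. Pushing one foot along a loop multiplies the image of a path through the tube by the image of this loop or by its inverse.

A {\it trivial handle} is a regular neighbourhood of two kernel curves which cross once. Both curves are good, since cutting along either of them amounts to collapsing the handle.

\begin{lemma}\label{dual}
If $a$ is good, there are kernel curves crossing $a$ once, and any two of them are related by a slide of $a$ lying in $S$. If $\{a,a'\}$ is good, some kernel curve crosses each of $a,a'$ once.
\end{lemma}

\Proof Up to $T_a$, curves crossing $a$ once correspond to simple arcs from $p_1$ to $p_2$. Pushing $p_1$ acts transitively on such arcs: move $p_1$ along one arc to a point near $p_2$, and back along the other. Since $X_a\to Y$ is primitive, a push can change the image of the curve arbitrarily. A push taking one kernel curve to another follows a loop with trivial image, so it lies in $S$. For the last assertion, take any curve crossing $a$ and $a'$ once each, and correct its image by pushing a foot in $X_{\{a,a'\}}$. $\Box$

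\subsection{Pictures}

Choose disjoint cooriented arcs $e_1,\dots,e_r$ cutting $Y$ into a polygon $P$. The {\it picture} of a map transverse to them is the union of their preimages. It is a cooriented 1-manifold whose components, {\it arcs} and {\it circles}, are labelled by $1,\dots,r$. The picture determines the homotopy class. The coorientation forces the two ends of an arc with label $j$ to lie over different ends of $e_j$, so we may assume that the arc maps homeomorphically onto $e_j$.

The components of $X$ cut along a picture are its {\it regions}. Each region maps to $P$, so all simple closed curves in it are kernel curves. A boundary component of a region which meets $\p X$ is a {\it circuit}. A circuit covers $\p P$ with positive degree. Hence it contains sides of arcs with every label and with both directions of the coorientation. The {\it degree} of a region is the sum of the degrees of its circuits.

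A {\it band} is a simple path in a region joining two sides with the same label, both cooriented towards the path or both away from it. Surgery along a band $\beta$ turns a picture $\A$ into a picture $\A_\beta$ in the same homotopy class. By general position, any two pictures in $[f]$ are related by isotopies, band surgeries, and births and deaths of small circles. Every kernel curve is disjoint from some picture in $[f]$.

Cut $X$ along the arcs of a picture only. The resulting surface $\Omega$ has Euler characteristic $\chi(X)+rd=d-b$ and at most $d$ boundary components. If it has $s$ connected components, their total genus satisfies
\begin{equation}\label{genus}
\mathrm{genus}(\Omega)\ \ge\ s+\frac{b-2d}{2}.
\end{equation}

\section{Moving a tube}\label{slides}

We call $a$ a {\it vanishing cycle} of a simple covering $f$ if $f$ is isotopic to a covering obtained from a primitive simple covering of $X_a$ by attaching a tube with core $a$. Then $T_a\in\Gamma(f)$. The set of vanishing cycles is invariant under $\Gamma(f)$.

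\begin{proposition}\label{key}
Let $a$ be a vanishing cycle of $f$. Assume that $b\ge2d+2$ or that $Y$ is a disc. Then $\Gamma(f)$ contains every slide of $a$ which lies in $S$. Moreover, every kernel curve crossing $a$ once is a vanishing cycle of $f$.
\end{proposition}

\Proof Let $g:X'\to Y$ be the covering to which the tube is attached. Write $\Conf(X')$ for the space of ordered pairs of distinct points of $X'$. The slides lying in $S$ correspond to the subgroup
\[
\Pi=\{(\alpha_1,\alpha_2)\in\pi_1\Conf(X'):\ g_*\alpha_1=g_*\alpha_2\}.
\]
Call a path in $\Conf(X')$ a {\it tube path} if it is traced by the feet when the tube is moved. Closed tube paths form a subgroup $\Lambda\subset\Pi$, and the corresponding slides lie in $\Gamma(f)$. We prove that $\Lambda=\Pi$. In doing so we may replace $g$ by an isotopic covering.

\smallskip
{\it Step 1: normal position.} Move the branch values of $g$ into the interior of $P$. If $Y$ is a disc, then $R=g^{-1}(P)$ is connected. Otherwise $g$ has at least $2d$ branch values. By \eqref{genus}, its $s$ regions have total genus at least $s$. By Lemma \ref{clebsch}, $g$ is obtained by attaching at least $s$ tubes to a covering whose regions are planar and which is still primitive. Move $s-1$ of these tubes so that they join all the regions. After this, $R=g^{-1}(P)$ is connected and has positive genus.

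\smallskip
{\it Step 2: braids in $R$.} We use the following fact, which is van Kampen's theorem applied to the cocores of the handles. If $R$ is a disc with 1-handles, then $\pi_1\Conf(R)$ is generated by the braids in the disc together with one braid for each handle and each of the two points, in which this point crosses the handle while the other stays in the disc.

Join a base point of $P$ to the branch values by disjoint arcs. The ramified lifts of these arcs form a connected graph without loops. Its $d$ vertices are the sheets, and $R$ is a regular neighbourhood of it. Move the tube around one branch value, corresponding to an edge $uv$. If one foot is at $u$ and the other is at neither $u$ nor $v$, the first foot moves along the edge and the second stays in place. If the feet are at $u$ and $v$, they are exchanged by a half twist along the edge.

The moves along the edges of a spanning tree connect all ordered pairs of vertices and produce the full twist. They therefore give all braids between such pairs in the disc surrounding the tree. Either foot can cross any remaining edge while the other waits at a third vertex, since $d\ge3$. Thus every path in $\Conf(R)$ between two pairs of vertices is homotopic to a tube path. If $Y$ is a disc, this proves $\Lambda=\Pi$.

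\smallskip
{\it Step 3: the general case.} Let $\widehat K\to K\to\Conf(X')$ be the connected coverings corresponding to $\Lambda\subset\Pi$. It suffices to construct a section of $\widehat K\to K$.

The space $K$ is divided into {\it rooms}, which are copies of $\Conf(R)$, by {\it walls}, on which one of the two points lies on an arc of the picture of $g$. The rooms are indexed by the elements $w=(g_*\alpha_1)^{-1}g_*\alpha_2$ of the free group $\pi_1Y$, with the basis dual to the $e_j$. When the first point crosses an arc reading the letter $x$, the index changes to $x^{-1}w$. When the second crosses an arc reading $y$, it changes to $wy$.

Step 2 gives a section over the room $w=1$. We extend it by induction on the length $|w|$ of the reduced word. Let $x$ be the first letter of $w$ and $y^{-1}$ its last letter. The walls leading from the room $w$ to shorter words are of two kinds: the first point crosses one of $d$ arcs reading $x$, or the second crosses one of $d$ arcs reading $y$. Near each of these walls we have a section, continued from the other side.

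Consider one wall of each kind, on distinct arcs. They meet at a corner, where each point lies on its arc. We claim that the two sections agree near this corner. The other three rooms around the corner are $x^{-1}w$, $x^{-1}wy$ and $wy$. If $|w|\ge2$, all three words are shorter than $w$, and the claim follows by going around the corner through them. If $|w|=1$, then $x^{-1}w=wy=1$. The passage through the corner between these two rooms is a simultaneous crossing of two distinct arcs with the same label in the same direction. This is a tube path, namely the motion of the tube across some $e_j$. So the sections agree in this case too.

The complete bipartite graph $K_{d,d}$ remains connected after a perfect matching is removed, because $d\ge3$. Hence the walls under consideration, joined along these corners, form a connected set with a section over it. This set carries all braids in which one point moves while the other rests on $\p R$. Such braids generate $\pi_1\Conf(R)$. Indeed, by the fact recalled in Step 2 we need only add the full twist along one arc joining the two points. Since $R$ has positive genus, such a twist is the commutator of two of these braids whose loops cross once. Therefore the section extends over the room $w$.

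Every wall separates rooms whose words differ in length by one. So the induction defines a section outside the corners. These have codimension two, and the section extends across them. Thus $\Lambda=\Pi$.

\smallskip
{\it Step 4.} Move the tube next to a branch value of $g$, onto the two sheets which meet there. We get three adjacent branch values with the same transposition. The arcs joining consecutive values lift to $a$ and to a kernel curve $a^*$ crossing $a$ once. The two half twists lift to $T_a$ and $T_{a^*}$. Since $T_aT_{a^*}$ takes $a$ to $a^*$, the curve $a^*$ is a vanishing cycle. By Lemma \ref{dual} and the first assertion, so is every kernel curve crossing $a$ once. $\Box$

\section{Vanishing cycles and Dehn twists}\label{vanishing}

In this section and the next we assume \eqref{range}. Consider the graph whose vertices are the isotopy classes of good curves, two of them being joined if they cross once.

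\begin{proposition}\label{graph}
This graph is connected. Every kernel curve is disjoint from some good curve.
\end{proposition}

\Proof By Lemma \ref{dual}, the curves of a good set lie in one component of the graph. Call a set of disjoint kernel curves {\it large} if it has at least $2\ell+2$ elements and connected complement. By \eqref{chain}, a large set contains a good set $C$ with $\ell+2$ elements.

Let $a'$ be a good curve disjoint from $C$. If $C\cup\{a'\}$ separates $X$, it has two complementary components. Since $a'$ does not separate, some curve of $C$ is adjacent to both, and we discard that curve. At least $\ell+1$ curves remain, and together with $a'$ they have connected complement. By \eqref{chain}, one of them forms a good pair with $a'$. Hence all good curves disjoint from a given large set lie in one component.

Now let $\A$ be a picture. Form the graph whose vertices are its regions and whose edges are its circles, and choose a maximal forest in it. Take parallel copies of the circles outside the forest, and a cut system in each region. These curves have connected complement in $X$, and their number is the genus of $\Omega$. By \eqref{genus} and \eqref{range}, it is at least $2\ell+3$. So the set remains large when any one curve is removed.

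Any two cut systems of a region are related by replacing one curve at a time \cite{HT,Wajnryb}. Hence all choices of the cut systems determine the same component of the graph of good curves. A curve lying in a region is disjoint from some cut system of that region. It follows that all good curves disjoint from $\A$ lie in one component $\kappa(\A)$. It also follows that every kernel curve is disjoint from a good curve.

Given a band $\beta$, choose the cut systems so that at most one of their curves meets $\beta$. Take the parallel copies of circles on sides not touched by $\beta$; this is possible because $\beta$ touches at most one side of each circle. We obtain a large set disjoint from both $\A$ and $\A_\beta$. So $\kappa(\A)=\kappa(\A_\beta)$. Births and deaths clearly do not change $\kappa$ either. Thus $\kappa$ is the same for all pictures in $[f]$, and every good curve is disjoint from one of them. $\Box$

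\begin{proposition}\label{twists}
Every good curve is a vanishing cycle of every simple covering in $[f]$. The following mapping classes act trivially on $\CC$: the slides of good curves which lie in $S$, and the Dehn twists about all kernel curves.
\end{proposition}

\Proof Let $f$ be a simple covering in the class. By \eqref{genus}, one of its regions has positive genus, and Lemma \ref{clebsch} provides a vanishing cycle there. By Propositions \ref{key} and \ref{graph}, all good curves are vanishing cycles. Proposition \ref{key} then gives the assertion on slides.

Let $\gamma$ be a kernel curve and $a$ a good curve disjoint from it. Move $\gamma$ across a foot in $X_a$, obtaining a kernel curve $\gamma'$. The curves $\gamma,\gamma',a$ bound a pair of pants. Up to $T_a$, the product $T_\gamma T_{\gamma'}^{-1}$ is the push of this foot along a loop freely homotopic to $\gamma^{\pm1}$. It is therefore a slide lying in $S$, and it belongs to $\Gamma(f)$.

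Choose a kernel curve $a^*$ crossing $a$ once. It corresponds to an arc between the feet. By moving $\gamma$ across a foot we can remove the intersections of $\gamma$ with this arc one at a time, and then create exactly one. The resulting kernel curve crosses $a^*$ once, so it is good, and its twist lies in $\Gamma(f)$. Hence $T_\gamma\in\Gamma(f)$. $\Box$

\section{Coverings of a surface with boundary}\label{proof1}

We shall assign to each picture $\A$ in $[f]$ an element $\rho(\A)\in\CC$. The assignment will be invariant under all moves of pictures and will send the picture of a simple covering to its isotopy class. This proves Theorem \ref{bordered}.

\subsection{Restoring tubes}

Let $C$ be a good set and $g$ a simple covering of $X_C$ in the induced homotopy class. Attach to $g$ one tube for each curve of $C$. Identify the resulting surface with $X$ by an isotopy of $X_C$ carrying the feet of the tubes to the feet of $C$. By pushing feet, we can choose the identification so that the new covering lies in $[f]$. Denote its class by $g^C\in\CC$.

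\begin{lemma}\label{restore}
The class $g^C$ depends only on $C$ and on the isotopy class of $g$.
\end{lemma}

\Proof The tubes can be moved to any positions, one at a time. Two identifications then differ by twists about $C$ and by a pure braid of all the feet which preserves $[f]$. The group of such braids is generated by those which move the feet of a single curve. This follows by induction on the number of curves, using the homomorphism which forgets the two feet of one curve. All these generators act trivially on $\CC$ by Proposition \ref{twists}. $\Box$

\subsection{Pictures without circles}

Let $\A$ have no circles. Choose a set $C$ of disjoint curves in its regions which disconnects no region. Such a set is good. Suppose that $g$ is a simple covering of $X_C$ with picture $\A$. By Lemma \ref{clebsch}, one exists when $C$ consists of cut systems of all the regions. Put $\rho(\A)=g^C$.

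This does not depend on the choices. By Lemma \ref{clebsch} we may remove further tubes from $g$, so it suffices to consider full cut systems. Two such pairs $(C,g)$ are related by an isotopy of $g$ and a homeomorphism of the regions. This homeomorphism is a product of twists about kernel curves, so it acts trivially on $\CC$. Taking $C=\emptyset$ shows that $\rho$ sends the picture of a simple covering to its class. The construction commutes with the action of $S$.

Let $\beta$ be a band between two distinct arcs. Contract it to a point, so that the two arcs touch. Map both arcs homeomorphically onto $e_j$, with the same image for their common point. The boundaries of the complementary pieces still cover $\p P$. Choose cut systems $C$ in these pieces and fill the resulting planar surfaces by Lemma \ref{clebsch}. We obtain a simple covering of $X_C$ with a branch value on $e_j$. Moving this value to either side gives the pictures $\A$ and $\A_\beta$. Hence $\rho(\A)=\rho(\A_\beta)$.

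We need one auxiliary move. Let $H$ be a trivial handle in a region, adjacent to an arc of the picture. A {\it handle move} passes this arc across $H$. The two pictures become isotopic when $H$ is collapsed. Taking for $C$ cut systems which include a curve of $H$, we see from Lemma \ref{restore} that $\rho$ is invariant under handle moves.

\subsection{Absorbing circles}

An {\it absorption} is a band from a circle to an arc. It lowers the number of circles by one. If a picture has a circle, then some region contains both a circuit and a side of a circle, since $X$ is connected. The circuit has a side of the required type, so an absorption exists.

Suppose that $\rho$ has been defined for pictures with fewer than $m$ circles, that it commutes with $S$, and that it is invariant under bands, deaths and handle moves among these pictures. For $\A$ with $m$ circles put $\rho(\A)=\rho(\A_\beta)$, where $\beta$ is an absorption.

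We check that this does not depend on $\beta$. Two absorptions joining the same two sides differ by sliding their ends and by a homeomorphism of the region. By Proposition \ref{twists}, they give the same value. An absorption joins different boundary components of its region, so it does not separate that region. To compare two absorptions $\beta,\beta'$, we may therefore assume that they are disjoint. There are three remaining cases.

\begin{enumerate}
\item They start on different circles. Then $\A_\beta$ and $\A_{\beta'}$ both lead to $\A_{\beta\beta'}$ by an absorption.
\item They start on the same circle and end on different arcs. Then $\A_\beta$ and $\A_{\beta'}$ both lead to $\A_{\beta\beta'}$ by a band between distinct arcs.
\item They join the same circle $c$ to the same arc, on opposite sides. We may assume that $\beta\cup\beta'$ is a closed curve crossing $c$ once and the arc once. It reads a letter and its inverse, so together with $c$ it spans a trivial handle $H$. In $\A_\beta$ the arc goes around $H$ on one side, and in $\A_{\beta'}$ on the other. The two pictures differ by a handle move.
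\end{enumerate}

In each case the inductive hypothesis applies. So $\rho$ is well defined, commutes with $S$, and is invariant under absorptions.

A band from a component to itself splits off a circle. It is thus inverse to an absorption or to a band between distinct circles. It remains to consider four moves on $\A$: a band between distinct arcs, a band between distinct circles, a handle move, and a death. For each we find an absorption disjoint from the move. Performing the two operations in either order then reduces invariance to the inductive hypothesis.

A band between distinct arcs may cut its region in two, but each part contains a circuit, so a disjoint absorption exists. A band between distinct circles does not separate its region, nor does the support of a handle move. For a death with $m\ge2$, take an absorption of another circle. For a death with $m=1$, absorbing the small circle has the same effect as deleting it.

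This completes the induction and the proof of Theorem \ref{bordered}. $\Box$

\section{Coverings of a closed surface}\label{proof2}

\subsection{Capping the boundary}

Keep the hypotheses of Theorem \ref{bordered} for a moment. Let $\overline X$ be $X$ with its boundary capped by discs. Let $N\subset\pi_1Y$ be the normal closure of the images of the components of $\p X$.

\begin{lemma}\label{cap}
{\rm (i)} A simple closed curve which crosses a good curve once and has image in $N$ is isotopic in $\overline X$ to a good curve.

{\rm (ii)} Let $c$ be a simple closed curve disjoint from a trivial handle, with image in $N$. Then $T_c$ lies in the image of $\Gamma(f)$ in $\Mod(\overline X)$.
\end{lemma}

\Proof Let $a$ be good. Since $\pi_1X_a\to\pi_1Y$ is onto, each element of $N$ is the image of a product of conjugates of boundary loops, chosen to avoid the second foot. Pushing the first foot along this product gives a power of $T_a$ in $\Mod(\overline X)$. Such a push turns the curve in (i) into a kernel curve crossing $a$ once, which proves (i). It also shows that the push of a foot along any loop with image in $N$ agrees in $\Mod(\overline X)$ with a slide lying in $S$.

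For (ii), let $a,a^*$ span the handle, and let $c'$ be a band sum of $c$ and $a$ crossing $a^*$ once. By (i), $T_{c'}$ lies in the image of $\Gamma(f)$. Up to $T_a$, the product $T_cT_{c'}^{-1}$ is the push of a foot of $a$ around $c$, which lies there as well. $\Box$

\subsection{Marked maps}

Now assume the hypotheses of Theorem \ref{closed}, and let $\CC$ be the set of isotopy classes of simple coverings in the given homotopy class. Fix a disc $\Delta\subset Y$ and put $Y^\circ=Y\setminus\mathrm{int}\,\Delta$. Let $N$ be the normal closure of the boundary loop in the free group $\pi_1Y^\circ$.

A map $F:X\to Y$ in the class is {\it marked} if $F^{-1}(\Delta)$ is a union of disjoint discs, each mapped homeomorphically onto $\Delta$. We consider marked maps up to homotopy through marked maps. If $n$ of the discs are negatively oriented, then $d+n$ are positive, and we call $n$ the {\it level}. Kernel curves, trivial handles and pictures will refer to the restriction $X^\circ\to Y^\circ$, where $X^\circ=F^{-1}(Y^\circ)$.

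Cut $X^\circ$ along some kernel curves and cap them. Suppose that a component $X_1$ of the result is {\it pure}, meaning that it is bounded by at least one of the discs and that all its discs have the same sign. Then $X_1\to Y^\circ$ has nonzero degree, so the image of $\pi_1X_1$ defines a finite covering of $Y^\circ$. Each boundary component of this covering is hit by a boundary component of $X_1$, and hence has degree one over $\p\Delta$. This has two consequences.

\begin{enumerate}
\item[(P1)] For $q\in X_1$, every path in $Y^\circ$ from $F(q)$ to $\p\Delta$ is homotopic to the image of a path from $q$ to $\p X_1$. By pushing $q$, this path can be chosen simple.
\item[(P2)] The normal closure of the boundary loops of $X_1$ maps onto $N$.
\end{enumerate}

At level $0$ the finite covering just considered extends to an unbranched covering of $Y$ through which $F$ factors. So $X^\circ\to Y^\circ$ is primitive, and Theorem \ref{bordered} assigns to $F$ a class $\rho(F)\in\CC$.

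A {\it cancelling arc} is a simple arc $\delta\subset X^\circ$ from a positive disc to a negative disc whose image is a null-homotopic loop in $Y^\circ$. In particular, its ends have the same image. The boundary of a regular neighbourhood of $\delta$ and the two discs is a kernel curve. Remapping this neighbourhood into $Y^\circ$ gives a marked map $F_\delta$ of lower level, homotopic to $F$. Sliding both ends of $\delta$ over the same path in $\p\Delta$ does not change $F_\delta$.

By general position, any two marked maps in the class are related by cancellations and their inverses. To prove Theorem \ref{closed}, it therefore suffices to extend $\rho$ to all levels so that it is invariant under cancellation.

An arc of a picture on $X^\circ$ is {\it positive}, {\it negative} or {\it mixed}, according to the signs of the discs at its ends. The two ends of a mixed arc lie over the same end of $e_j$, so it is a cancelling arc.

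A {\it zone} is a subsurface $Z\subset X$ bounded by kernel curves which contains all the positive discs and no negative disc, and which has a positive disc in every component. If a picture $\A$ has no mixed arcs, a thin neighbourhood $Z(\A)$ of the positive discs and arcs is a zone. A cancelling arc is {\it adapted} to $Z$ if it crosses $\p Z$ exactly once.

Let $c\subset\p Z$ be adjacent to a complementary component containing a negative disc. Cutting along $\p Z$ and capping gives pure surfaces $X_+$ and $X_-$ containing the feet $q_+,q_-$ of $c$. By (P1), any simple arc from $q_-$ to a negative disc can be continued through $c$ to an adapted cancelling arc. This argument uses neither \eqref{range} nor primitivity. It shows that every connected surface with discs of both signs contains a cancelling arc.

\subsection{Independence of the cancellation}

Assume that $\rho$ is defined below level $n$, is invariant under cancellation there, and commutes with mapping classes preserving the homotopy class. Let $F$ have level $n$, and write $[\delta]=\rho(F_\delta)$. We must show that $[\delta]$ does not depend on $\delta$.

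\begin{lemma}\label{disjoint}
Disjoint cancelling arcs $\delta,\delta'$ satisfy $[\delta]=[\delta']$.
\end{lemma}

\Proof If the arcs have no disc in common, the two cancellations commute.

If they have one disc in common, then $F_\delta$ and $F_{\delta'}$ agree outside a disc, inside which each has one preimage of $\Delta$, of the same sign. After these preimages are identified by an isotopy, the maps differ on an annulus by an element of the centralizer of the boundary loop in $\pi_1Y^\circ$. This centralizer is generated by the boundary loop, so the difference is removed by rotating the preimage. Thus $F_\delta=F_{\delta'}$.

If they have both discs in common, a neighbourhood of the arcs and discs is an annulus. The image of each of its boundary curves runs along an arc of $\p\Delta$ and back, so these are kernel curves. The maps $F_\delta,F_{\delta'}$ agree outside the annulus, and their values on an arc crossing it differ by an element of $N$.

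We show by induction on the level that any two marked maps of level less than $n$ related in this way have the same $\rho$. Cut along the core $\gamma$ of the annulus and cap. If some component has discs of both signs, it contains a cancelling arc avoiding the feet. Cancel it in both maps and apply the induction. Otherwise one foot lies in a pure component. By (P2), pushing this foot along a product of conjugates of boundary loops turns one map into the other. After multiplication by a power of $T_\gamma$, this push is isotopic to the identity of the closed surface $X$. So the two marked maps are the same. $\Box$

\begin{lemma}\label{zone}
All cancelling arcs adapted to a given zone $Z$ have the same class.
\end{lemma}

\Proof Fix $c$, $X_\pm$ and $q_\pm$ as above.

\smallskip
{\it Step 1: the adapted arcs through $c$ have the same class up to the action of $T_c$.} Lift the maps $X_\pm\to Y^\circ$ to universal coverings, in such a way that the chosen lifts of the feet have the same image. By point pushing, isotopy classes of simple arcs from $q_\pm$ to the boundary correspond to boundary points $x_\pm$ of the universal coverings. Two such half-arcs form a cancelling arc exactly when $x_+$ and $x_-$ have the same image. The pair $(x_+,x_-)$ determines this arc up to $T_c$ and up to passing over other feet. The latter operation replaces the arc by a disjoint one, so it does not change the class.

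The class is also unchanged, up to $T_c$, when $x_+$ and $x_-$ slide together along the boundary. The same holds when one or both of them are moved along lifts of simple arcs to another pair with a common image. Indeed, the old and the new half-arcs can then be made disjoint, and Lemma \ref{disjoint} applies.

Choose pictures without circles on $X_+$ and $X_-$, by absorption. Let $\mathcal T_\pm$ be the trees of their lifted regions, and $\mathcal T$ the tree of lifts of $P$. Every pair $(x_+,x_-)$ lies over a vertex of $\mathcal T_+\times_{\mathcal T}\mathcal T_-$. The moves above connect all pairs over a given vertex. To see this, pass between the segments of $\p P$ lying on $\p\Delta$ by following arcs of the two pictures simultaneously. Then use the fact that a path in a region between two boundary points with the same image is a product of simple arcs between such points. Sliding across the ends of arcs passes along the edges of the fibre product.

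It remains to see that the fibre product is connected. Since circuits cover $\p P$, the maps $\mathcal T_\pm\to\mathcal T$ are surjective on the star of each vertex. Hence they have sections through any given vertex. We can move the first coordinate to any vertex, lifting the motion to $\mathcal T_-$. We can then move the second coordinate to any vertex with the same image, while the first follows a section and returns to its place. This proves Step 1.

\smallskip
{\it Step 2: the case of several curves.} Suppose that another curve $c'\subset\p Z$ is adjacent to a complementary component with a negative disc. Let $\delta$ be adapted through $c$. Removing its half-arcs does not change the topological type of $X_\pm$. So there is an adapted arc $\delta'$ through $c'$ disjoint from $\delta$. It is also disjoint from $T_c\delta$. Thus $[T_c\delta]=[\delta']=[\delta]$, and the lemma follows from Step 1.

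\smallskip
{\it Step 3: the case of a single curve.} If there is no such $c'$, add to $Z$ the complementary components without discs. Then $\p Z=c$, and $X$ is the connected sum of the closed surfaces obtained from $X_+$ and $X_-$. By Step 1, it suffices to find one adapted arc whose class is fixed by $T_c$.

If all regions of the pictures on $X_\pm$ were discs of degree one, we would have $\chi(X)=(d+2n)\chi(Y)-2$, that is,
\[
b=2+n(4h-4).
\]
This is excluded by the hypotheses. So some region, say of $X_+$, has degree at least two or has positive genus. The argument for $X_-$ is the same.

Suppose that the degree is at least two. Place $q_+$ in this region, and join it inside the region by disjoint half-arcs to two distinct boundary points with the same image. Complete the first half-arc to a cancelling arc $\delta$, using (P1). Complete the second by running parallel to $\delta$ in $X_-$, either on its left or on its right, adjusting its end on the positive disc slightly. This gives two cancelling arcs, both disjoint from $\delta$. Up to sliding of their ends, they differ by one turn around $q_-$, that is, by $T_c^{\pm1}$. By Lemma \ref{disjoint} their classes are equal, as required.

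Suppose instead that the region contains a trivial handle $H$. Choose $\delta$ disjoint from $H$. Starting from $F_\delta$, continue to cancel along arcs disjoint from $H$ until level $0$ is reached. Such arcs exist, as we see by collapsing $H$. For the final map, $H$ is a trivial handle and $c$ has image in $N$. By Lemma \ref{cap}(ii), $T_c$ fixes $[\delta]$. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{closed}.} Nested zones $Z\subset\mathrm{int}\,Z'$ have a common adapted arc. Indeed, start at a negative disc, cross $\p Z'$, continue inside $Z'$ to $\p Z$, cross it, and finish by (P1). So nested zones determine the same class.

For a picture $\A$ with a mixed arc, let $\kappa(\A)$ be the class of that arc. By Lemma \ref{disjoint}, the choice of the arc does not matter. For any other picture, let $\kappa(\A)$ be the class determined by $Z(\A)$. Births and deaths do not affect $\kappa$. For a band $\beta$ there are three cases.

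\begin{enumerate}
\item Both $\A$ and $\A_\beta$ have mixed arcs. The two pictures are the preimages of nearby parallel copies of the $e_j$ under one map. So their mixed arcs can be made disjoint, and Lemma \ref{disjoint} applies.
\item Only one of them, say $\A_\beta$, has mixed arcs. Then $\beta$ joins a positive arc to a negative arc, and a new mixed arc is adapted to $Z(\A)$.
\item Neither has mixed arcs. If $\beta$ touches no positive arc, the two zones coincide. Otherwise both are contained in the zone obtained by thickening the positive discs, the positive arcs, $\beta$, and any circle touched by $\beta$.
\end{enumerate}

Hence $\kappa$ is the same for all pictures of $F$. Any cancelling arc $\delta$ is disjoint from some picture $\A$, after its ends are slid off the preimages of the $e_j$. It is then either disjoint from a mixed arc of $\A$ or adapted to $Z(\A)$. In both cases $[\delta]=\kappa(\A)$. We may therefore put $\rho(F)=[\delta]$, which completes the induction. $\Box$

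\section{Applications}\label{applications}

\subsection{Coverings of the sphere with arbitrary ramification}

\noindent{\it Proof of Corollary \ref{sphere}.} Remove discs around the non-simple branch values, or around one regular value if there are none. We get a simple covering $f:X\to Y$ with $\overline X=\LL$. It is primitive, since it is branched and $S_d$ has no nontrivial blocks. The quotient $Q=\pi_1Y/N$ is the fundamental group of the sphere with cone points whose orders are the multiplicities of the fibres. It is trivial exactly in the cases listed in the statement.

Suppose that $Q=1$. Any two nonseparating curves in $\LL$ are joined by a chain in which consecutive curves cross once \cite{FM}. By Lemma \ref{cap}(i), all of them are represented by good curves. Their twists are lifts of braids, and they generate $\Mod(\LL)$.

Suppose that $Q\ne1$. Lifts of braids preserve the kernel of the surjection $\pi_1\LL\to Q$. This kernel contains a nonseparating curve, but it does not contain all of them. So it is not preserved by $\Mod(\LL)$. $\Box$

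\subsection{Hurwitz Frobenius manifolds}

Let $(\LL,f)$ belong to the Hurwitz space $\mathcal H_{g,d}(k_1,\dots,k_m)$ of \cite{KS}, so that $f$ has poles of orders $k_1,\dots,k_m$ and simple finite branch values. Let $Y$ be a disc containing these values, let $X=f^{-1}(Y)$, and take $\lambda\in\p Y$. The solutions of the Fuchsian system in \cite{KS} are integrals over classes in $H_1(X,f^{-1}(\lambda))$ of differentials normalized along a Lagrangian subspace of $H_1(\LL)$. In this situation no bound on $b$ is needed. The case of one boundary component goes back to \cite{MM}.

\begin{corollary}
If $g\ge1$ and $d\ge3$, then $\Gamma(f)=\Mod(X)$. Consequently, the braids preserving the covering act on $H_1(\LL)$ by the whole group $\mathrm{Sp}(2g,\mathbb Z)$. Those which also preserve the numbering of the sheets over $\lambda$ and the Lagrangian subspace act on the solutions of the Fuchsian system by the image in $\mathrm{GL}\big(H_1(X,f^{-1}(\lambda))\big)$ of the full stabilizer of this subspace in $\Mod(X)$.
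\end{corollary}

\Proof Over a disc, all simple closed curves are kernel curves and the good ones are the nonseparating ones. For $g\ge1$, the conclusions of Proposition \ref{graph} are then classical \cite{FM}. Proposition \ref{key} holds for every $b$, and Lemma \ref{clebsch} provides a vanishing cycle. So the proof of Proposition \ref{twists} applies, and $\Gamma(f)$ contains all Dehn twists. $\Box$

\subsection{Finite generation}

The groups $S(f)$ are stabilizers of homomorphisms from a surface group to a free group or to another surface group. They are defined without reference to coverings, and their finite generation is not evident.

\begin{corollary}
Under the hypotheses of Theorem \ref{bordered} or Theorem \ref{closed}, the group $S(f)$ is finitely generated.
\end{corollary}

\Proof The braids of $b$ points in $Y$ which preserve the covering form a subgroup of finite index in a finitely generated group. Their lifts generate $\Gamma(f)=S(f)$. $\Box$

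\section{Concluding remarks}

Several questions remain open.

\begin{itemize}
\item The condition $b\not\equiv2\pmod{4h-4}$ was used only in Step 3 of Lemma \ref{zone}. It rules out maps which are connected sums of two unbranched coverings with opposite orientations. For such a map we do not know whether the twist about the separating curve is the lift of a braid, so we have not shown that the condition is necessary.

\item The bound \eqref{range} enters through the genus estimate \eqref{genus}. The classification up to homeomorphism in \cite{GK} needs no such bound. Can \eqref{range} be replaced by $d\ge3$ and $b\ge b_0$ for an absolute constant $b_0$?

\item Theorem \ref{bordered} identifies the components of the space of simple coverings with the primitive components of the space of continuous maps. It is natural to ask whether, once branch values are allowed to collide, the two spaces also have the same homotopy groups in a range growing with $d$ and $b$.
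\end{itemize}

\begin{thebibliography}{99}

\bibitem{ACampo} A'Campo, N., Tresses, monodromie et le groupe symplectique, Comment. Math. Helv. {\bf 54} (1979)

\bibitem{Arnold} Arnold, V. I., Remark on the branching of hyperelliptic integrals as functions of the parameters, Funct. Anal. Appl. {\bf 2} (1968)

\bibitem{BE1} Berstein, I., Edmonds, A. L., On the construction of branched coverings of low-dimensional manifolds, Trans. Amer. Math. Soc. {\bf 247} (1979)

\bibitem{BE2} Berstein, I., Edmonds, A. L., On the classification of generic branched coverings of surfaces, Illinois J. Math. {\bf 28} (1984)

\bibitem{CDF} Calsamiglia, G., Deroin, B., Francaviglia, S., A transfer principle: from periods to isoperiodic foliations, Geom. Funct. Anal. {\bf 33} (2023)

\bibitem{Clebsch} Clebsch, A., Zur Theorie der Riemann'schen Fl\"ache, Math. Ann. {\bf 6} (1873)

\bibitem{Edmonds} Edmonds, A. L., Deformation of maps to branched coverings in dimension two, Ann. of Math. {\bf 110} (1979)

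\bibitem{FM} Farb, B., Margalit, D., A primer on mapping class groups, Princeton University Press (2012)

\bibitem{GK} Gabai, D., Kazez, W. H., The classification of maps of surfaces, Invent. Math. {\bf 90} (1987)

\bibitem{GHS} Graber, T., Harris, J., Starr, J., A note on Hurwitz schemes of covers of a positive genus curve, arXiv:math/0205056

\bibitem{HT} Hatcher, A., Thurston, W., A presentation for the mapping class group of a closed orientable surface, Topology {\bf 19} (1980)

\bibitem{Hilden} Hilden, H. M., Three-fold branched coverings of $S^3$, Amer. J. Math. {\bf 98} (1976)

\bibitem{Kanev} Kanev, V., Irreducibility of Hurwitz spaces, arXiv:math/0509154

\bibitem{Kluitmann} Kluitmann, P., Hurwitz action and finite quotients of braid groups, in: Braids, Contemp. Math. {\bf 78} (1988)

\bibitem{KS} Korotkin, D., Shramchenko, V., Riemann--Hilbert problem for Hurwitz Frobenius manifolds: regular singularities, arXiv:0909.0543

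\bibitem{LLS} Landesman, A., Litt, D., Sawin, W., Big monodromy for higher Prym representations, Geom. Topol. {\bf 29} (2025)

\bibitem{Looijenga} Looijenga, E., Arithmetic representations of mapping class groups, arXiv:2108.12791

\bibitem{MP} Magee, M., Puder, D., Matrix group integrals, surfaces, and mapping class groups I: $U(n)$, Invent. Math. {\bf 218} (2019)

\bibitem{MM} Montesinos-Amilibia, J. M., Morton, H. R., Fibred links from closed braids, Proc. London Math. Soc. {\bf 62} (1991)

\bibitem{Venk} Venkataramana, T. N., Monodromy of cyclic coverings of the projective line, Invent. Math. {\bf 197} (2014)

\bibitem{Wajnryb} Wajnryb, B., An elementary approach to the mapping class group of a surface, Geom. Topol. {\bf 3} (1999)

\end{thebibliography}
\end{document}
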